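\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[The largest zero-sum-free subset of the sphere]{The Largest Zero-Sum-Free Subset of a High-Dimensional Sphere}
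\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, for all sufficiently large $d$, a measurable subset of $\Sp^{d-1}$ with no solution to $x+y+z=0$ has measure at most $1/2$, and that up to null sets only hemispheres attain this value. This answers a question of Bukh in all but finitely many dimensions.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{History}

A set $A\subset\R^d$ is \emph{zero-sum-free} if $x+y+z\ne0$ for all $x,y,z\in A$. Let $\sigma$ be the uniform probability measure on the unit sphere $\Sp^{d-1}$. The subject of this paper is the quantity
\[
m_d:=\sup\{\sigma(A):A\subset\Sp^{d-1}\text{ is measurable and zero-sum-free}\}.
\]
An open hemisphere shows that $m_d\ge1/2$. Bukh \cite{Bukh} asked whether $m_d=1/2$ for every $d\ge3$.

For $d=2$, the solutions are the inscribed equilateral triangles, and $m_2=2/3$.

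For $d\ge3$, no value of $m_d$ was known. D\'ucz \cite{Ducz}, Ge and Xu \cite{GX}, and Ghosal and Tsarev \cite{GT} independently proved $m_d\le1/2+O(1/d)$, using a directed version of Mantel's theorem. The bound in \cite{GX,GT} is
\[
m_d\le\frac{\lfloor (d+1)^2/2\rfloor}{d(d+1)},
\]
and Ge and Xu improved it to $71/120$ for $d\in\{4,5\}$.

Ghosal and Tsarev \cite{GT} also conjectured that a sum-free subset of a symmetric convex body, that is, a subset with no solution to $x+y=z$, fills at most half of its volume. They asked the same about zero-sum-free subsets, and noted that the conjecture is open even for the Euclidean ball. For sum-free subsets of the ball and the sphere they proved the bound $1/2+e^{-cd}$ when $d$ is large.

Our starting point is the work of Lepsveridze and Sun \cite{LS} on sum-free subsets of $[n]^3$ and $[n]^4$, which Keevash and Lim \cite{KL} extended to all dimensions. Their idea is that a sum-free set fills at most two thirds of three parallel fibers lying over a solution of the equation. They average this inequality over a coupling of the base points that has uniform marginals and is supported where the conjectured optimum is tight. Further couplings, which have room to spare, cover the leftover regions. A sphere contains no segments, but we show that the scheme works on short arcs of meridians, with an error that is small compared to the distance from the optimum. This is what produces an exact result.

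\subsection{Main results}

For $e\in\Sp^{d-1}$ and $t\in[-1,1]$, define the cap $\cC(e,t):=\{x\in\Sp^{d-1}:\ip xe>t\}$.

\begin{theorem}\label{thm:main}
There are absolute constants $d_0$ and $c>0$ such that, for $d\ge d_0$, every measurable zero-sum-free $A\subset\Sp^{d-1}$ satisfies
\[
\sigma(A)\le\frac12-c\min_{e\in\Sp^{d-1}}\sigma\big(A\sd\cC(e,0)\big).
\]
In particular, $m_d=1/2$ for all $d\ge d_0$.
\end{theorem}

Subsets of a hemisphere show that the linear dependence on the distance is optimal. Our proof gives no numerical value for $d_0$, and the dimensions $3\le d<d_0$ remain open.

The theorem settles both problems of Ghosal and Tsarev for high-dimensional balls. For sum-free sets it gives a bound strictly below the conjectured one.

\begin{corollary}\label{cor:ball}
Let $d\ge d_0$. A measurable zero-sum-free subset of the unit ball of $\R^d$ has density at most $1/2$. A measurable sum-free subset of the unit ball or of $\Sp^{d-1}$ has density at most $(1-c)/2$.
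\end{corollary}

We deduce Theorem~\ref{thm:main} from an inequality for three sets. Call $(A_1,A_2,A_3)$ \emph{zero-sum-free} if $0\notin A_1+A_2+A_3$. The \emph{height} $h(A)$ of $A\subset\Sp^{d-1}$ is the number $t\in[-1,1]$ with $\sigma(\cC(e,t))=\sigma(A)$. A \emph{cap triple} consists of three caps $\cC_i=\cC(e,t_i)$ with a common pole and $t_1+t_2+t_3=0$. Put
\[
\eps(A_1,A_2,A_3):=\min_{\text{cap triples}}\ \sum_{i=1}^3\sigma(A_i\sd\cC_i).
\]

\begin{theorem}\label{thm:three}
For every $\delta>0$ there are $d_\delta$ and $c_\delta>0$ with the following property. If $d\ge d_\delta$ and $(A_1,A_2,A_3)$ is a zero-sum-free triple of subsets of $\Sp^{d-1}$ with measures in $[\delta,1-\delta]$, then
\[
\sqrt d\,\big(h(A_1)+h(A_2)+h(A_3)\big)\ge c_\delta\,\eps(A_1,A_2,A_3).
\]
\end{theorem}

This is a Brunn--Minkowski inequality on the sphere. Applied to compact sets $A$, $B$ and the complement of $-(A+B)$, it gives
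\[
h\big((A+B)\cap\Sp^{d-1}\big)\le h(A)+h(B)
\]
whenever $d\ge d_\delta$ and the three measures lie in $[\delta,1-\delta]$. The Gaussian counterpart is a case of the Ehrhard--Borell inequality \cite{Bor03,Bor08}.

\subsection{Organization}

Section~\ref{sec:reduction} reduces all three results to a local statement and a global one, as in the stability method of extremal graph theory. Section~\ref{sec:mix} introduces the couplings. Sections~\ref{sec:key} and~\ref{sec:leftover} prove the local statement by the fiber method, and Section~\ref{sec:global} proves the global one. Section~\ref{sec:conclusion} discusses the remaining dimensions.

\subsection{Notation}

All sets are Borel, which is no loss since we may pass to Borel subsets of equal measure. We write $\varphi$ and $\Phi$ for the standard normal density and distribution function, and $\gamma$ for the standard Gaussian measure. Operator norms are taken on $L^2$. The notation $o(1)$ refers to $d\to\infty$.

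\section{Reduction to Two Propositions}\label{sec:reduction}

\subsection{The lower bound}

Every cap triple is zero-sum-free, since $x_i\in\cC(e,t_i)$ for all $i$ gives $\ip{x_1+x_2+x_3}e>0$. So cap triples attain equality in Theorem~\ref{thm:three}, and hemispheres attain it in Theorem~\ref{thm:main}. We compute measures of caps with the following standard fact.

\begin{fact}\label{fact:density}
If $X$ is uniform on $\Sp^{d-1}$, then $\sqrt d\,\ip Xe$ has density $p_d(y)=\kappa_d(1-y^2/d)^{(d-3)/2}$, where $\kappa_d\to(2\pi)^{-1/2}$. Hence $p_d\to\varphi$ locally uniformly. For large $d$ we have $p_d\le1$, and $p_d/\varphi$ lies between two positive absolute constants on $[-2d^{1/4},2d^{1/4}]$. Moreover, $\sigma(A)\to\Phi(a)$ implies $\sqrt d\,h(A)\to-a$.
\end{fact}

\subsection{The upper bound}

\begin{definition}
An \emph{admissible sequence} with parameters $a_1,a_2,a_3\in\R$ is a sequence of zero-sum-free triples $(A_1,A_2,A_3)$ in spheres $\Sp^{d-1}$ such that $d\to\infty$ and $\sigma(A_i)\to\Phi(a_i)$. We suppress the index of the sequence and write $\eps=\eps(A_1,A_2,A_3)$.
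\end{definition}

The rest of the paper proves the next two statements.

\begin{proposition}[Local Optimality]\label{prop:local}
If an admissible sequence has $\eps>0$ and $\eps\to0$, then
\[
\limsup\frac{\sqrt d}{\eps}\sum_{i=1}^3h(A_i)>0.
\]
\end{proposition}

\begin{proposition}[Approximate Structure]\label{prop:global}
If an admissible sequence has $a_1+a_2+a_3\ge0$, then $\eps\to0$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
Suppose that the theorem fails for some $\delta$. Then for each $n$ there is a zero-sum-free triple with $d\ge n$, with measures in $[\delta,1-\delta]$, and with $\sqrt d\sum_ih(A_i)<\eps/n$. Here $\eps>0$, because $\eps=0$ forces $\sum_ih(A_i)=0$. Pass to an admissible subsequence. As $\eps\le3$, Fact~\ref{fact:density} gives $\sum_ia_i\ge0$. Then $\eps\to0$ by Proposition~\ref{prop:global}, and this contradicts Proposition~\ref{prop:local}.
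\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A randomly rotated zero-sum triple has at most two points in $A$, so $\sigma(A)\le2/3$. If $\sigma(A)\le1/3$, the claim holds with $c=1/6$. Otherwise apply Theorem~\ref{thm:three} to $(A,A,A)$ with $\delta=1/3$. It gives $\sqrt d\,h(A)\ge c_{1/3}\eps/3$. By Fact~\ref{fact:density}, the deficit $D:=1/2-\sigma(A)$ is then at least $c'\eps$ for an absolute $c'>0$.

Some cap $\cC(e,t)$ is within distance $\eps$ of $A$. Its distance from $\cC(e,0)$ is $|\sigma(\cC(e,t))-1/2|\le\eps+D$. Hence $\sigma(A\sd\cC(e,0))\le2\eps+D\le(1+2/c')D$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ball}]
The claims for the ball follow from those for the sphere by integrating in polar coordinates. For a sum-free $S\subset\Sp^{d-1}$ we use a symmetrization from \cite{GT}. Choose $e$ so that $S'=S\cap\cC(e,0)$ has measure at least $\sigma(S)/2$, and let $A=S'\cup(-S')$. A zero-sum triple in $A$ cannot lie in one open hemisphere, so it would give a solution of $x+y=z$ in $S'$. Thus $A$ is zero-sum-free. Since $A=-A$, its distance from every hemisphere is $1/2$. Therefore $\sigma(S)\le\sigma(A)\le(1-c)/2$.
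\end{proof}

\section{Joint Mixability and Averaging Operators}\label{sec:mix}

Three distributions are \emph{jointly mixable} if they can be coupled so as to have a constant sum. On the sphere, random rotations supply such couplings. By a \emph{uniform triple} $(X_1,X_2,X_3)$ we mean the image under a Haar-random rotation of three fixed unit vectors with sum zero. Each $X_i$ has law $\sigma$, and $\ip{X_i}{X_j}=-1/2$ for $i\ne j$.

We also need to couple latitudes. On any sphere $\Sp^{n-1}$ with $n\ge3$, let $T_\rho f(x)$ be the average of $f$ over $\{y:\ip xy=\rho\}$. Given a pole $e\in\Sp^{d-1}$, identify the equator with $\Sp^{d-2}$, and put
\[
A[t]:=\{u\in\Sp^{d-2}:\sqrt{1-t^2}\,u+te\in A\},\qquad
\rho(t,t'):=\frac{-1/2-tt'}{\sqrt{(1-t^2)(1-t'^2)}}.
\]

\begin{lemma}\label{lem:latitudes}
Let $d\ge4$, let $(A_1,A_2,A_3)$ be zero-sum-free, and let $t_1,t_2,t_3\in[-1/2,1/2]$ have sum zero. Then every $u\in A_3[t_3]$ satisfies
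\[
T_{\rho(t_3,t_1)}\one_{A_1[t_1]}(u)+T_{\rho(t_3,t_2)}\one_{A_2[t_2]}(u)\le1.
\]
\end{lemma}

\begin{proof}
The numbers $r_i=\sqrt{1-t_i^2}\in[\sqrt3/2,1]$ are the sides of a triangle. So there are $u_1,u_2\in\Sp^{d-2}$ such that $\sum_ir_iu_i=0$, where $u_3=u$. The unit vectors $r_iu_i+t_ie$ sum to zero. Their pairwise inner products are therefore $-1/2$, which gives $\ip u{u_j}=\rho(t_3,t_j)$ for $j=1,2$. Apply a Haar-random orthogonal map that fixes $e$ and $u$. The events $u_1\in A_1[t_1]$ and $u_2\in A_2[t_2]$ are disjoint, and their probabilities are the two terms in the statement.
\end{proof}

We compare $T_\rho$ with two other averaging operators on $\Sp^{n-1}$. First, let $Uf(x)$ be the value at $-x/2$ of the harmonic extension of $f$. It multiplies spherical harmonics of degree $k$ by $(-1/2)^k$. Second, let $G,G'$ be jointly Gaussian standard vectors in $\R^n$ with $\E G_pG'_q=-\delta_{pq}/2$, and put
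\[
Nf(x):=\E\big[f(G'/|G'|)\ \big|\ G/|G|=x\big].
\]

\begin{lemma}\label{lem:operators}
We have $\|T_\rho-U\|\le8|\rho+1/2|+8(n-1)^{-1/2}$. Moreover, $\|N-U\|\to0$ as $n\to\infty$.
\end{lemma}

\begin{proof}
The operator $T_\rho$ acts by a scalar on the harmonics of degree $k$. Testing it on $(x_1+\mathrm ix_2)^k$ at the first basis vector shows that the scalar is $\E z^k$, where $z=\rho+\mathrm i\sqrt{1-\rho^2}\,\omega$ and $\omega$ is a coordinate of a uniform point of $\Sp^{n-2}$. For $|z|\le1$ we have
\[
|z^k-(-1/2)^k|\le8|z+1/2|.
\]
Indeed, this is trivial if $|z+1/2|\ge1/4$, and otherwise it follows from $k(3/4)^{k-1}\le2$. Since $\E\omega^2=1/(n-1)$, the first claim follows.

By rotation invariance, $N=\E T_\varrho$, where $\varrho$ is the cosine of the angle between $G$ and $G'$. The law of large numbers gives $\E|\varrho+1/2|\to0$, which proves the second claim.
\end{proof}

\begin{lemma}\label{lem:expansion}
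If $E\subset\Sp^{n-1}$ has normalized measure $q$, then $\{T_\rho\one_E\ge1/2\}$ has normalized measure at most $4^5q^{5/2}+16\|T_\rho-N\|^2q$.
\end{lemma}

\begin{proof}
Nelson's hypercontractive inequality \cite{Nel} states, for correlation $\pm1/2$, that $\|\E[g(G')\mid G]\|_5\le\|g(G')\|_2$. Hence $\|N\one_E\|_5^5\le q^{5/2}$. On the set in question, $N\one_E\ge1/4$ or $|(T_\rho-N)\one_E|\ge1/4$. Apply Markov's inequality to each case.
\end{proof}

\section{The Coupling near the Boundaries of the Caps}\label{sec:key}

In this section we prove Proposition~\ref{prop:local}, deferring one estimate to Section~\ref{sec:leftover}. Throughout both sections we fix a sequence as in the proposition and a number $K\ge1$, and we assume that $d$ is large. Constants $C$ depend only on $a_1,a_2,a_3$. The terms $o(1)$ may also depend on $K$.

\subsection{Parametrizing meridians}

Let $\cC_i=\cC(e,t_i)$ be a cap triple that attains the minimum $\eps$. Since $\eps\to0$, we have $\sqrt d\,t_i\to-a_i$. Put $\lambda:=\eps/\sqrt d$. When working with $A_i$ we use the coordinates $(u,s)$ given by
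\[
x=\sqrt{1-t^2}\,u+te,\qquad t=t_i+\lambda s,\qquad u\in\Sp^{d-2}.
\]
Thus $\cC_i=\{s>0\}$. Let $\mu$ be the uniform probability measure on $\Sp^{d-2}$, and let $|\cdot|$ denote the measure $d\mu(u)\,ds$ on $\Sp^{d-2}\times\R$. By Fact~\ref{fact:density},
\begin{equation}\label{eq:w}
d\sigma=\eps\,w_i(s)\,d\mu(u)\,ds,\qquad w_i(s):=p_d(\sqrt d\,t_i+\eps s)\le1,
\end{equation}
and $w_i\to\varphi(a_i)$ uniformly on bounded sets.

Let $f_{i,s}$ be the indicator of $A_i[t_i+\lambda s]$. For $j=1,2$, put
\[
g_j(u,s,s'):=T_{\rho(t_3+\lambda s,\,t_j+\lambda s')}f_{j,s'}(u)\in[0,1].
\]
Let $L:=d^{-1/4}/\lambda$, which tends to infinity. If $|s|,|s'|\le L$, the parameter of $T$ here is $-1/2+O(d^{-1/2})$. By Lemma~\ref{lem:operators}, all these operators are within some $\eta=o(1)$ of both $U$ and $N$. For $s,s_1,s_2\in[-L,L]$, Lemma~\ref{lem:latitudes} reads
\begin{equation}\label{eq:pair}
f_{3,s}(u)=1\ \text{ and }\ s+s_1+s_2=0\quad\Longrightarrow\quad g_1(u,s,s_1)+g_2(u,s,s_2)\le1.
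\end{equation}

\subsection{The fiber inequality}

Our fibers are the arcs on which $u$ is fixed and $s$ ranges over $I:=(-K,2K)$. The caps fill exactly two thirds of each fiber. For $\{i,j,k\}=\{1,2,3\}$, define
\[
F_i(u):=\int_If_{i,s}(u)\,ds-2K,\qquad b_i:=U(F_j+F_k),\qquad \Delta:=-\sum_{i=1}^3\int F_i\,d\mu.
\]
Then $-2K\le F_i\le K$ and $-4K\le b_i\le2K$. Define also
\[
\tilde A_i:=\{(u,s):s\in I,\ f_{i,s}(u)=1\},\qquad A_i^*:=\{(u,s):b_i(u)<s<2K\}.
\]
The next lemma is our version of the fiber inequality of \cite{LS}, averaged over the coupling. It implies $\Delta\ge-o(1)$, which is the bound of two thirds, and it also describes the case of near equality.

\begin{lemma}\label{lem:fiber}
For each $i$ we have $|\tilde A_i\sd A_i^*|=\Delta+o(1)$.
\end{lemma}

\begin{proof}
By symmetry we may take $i=3$. Let $(u,s)\in\tilde A_3$. The interval $(-K,K-s)\subset I$ is preserved by $s'\mapsto-s-s'$. It has length $2K-s$, and the rest of $I$ has length $K+s$. We use \eqref{eq:pair} on this interval and $g_j\le1$ on the rest, and obtain
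\[
\int_I\big(g_1(u,s,s')+g_2(u,s,s')\big)\,ds'\le(2K-s)+2(K+s)=4K+s.
\]
If each $g_j(u,s,s')$ is replaced by $Uf_{j,s'}(u)$, the left side becomes $4K+b_3(u)$. Therefore
\[
b_3(u)\le s+\mathrm{Err}(u,s),\qquad \mathrm{Err}(u,s):=\sum_{j=1}^2\int_I|g_j(u,s,s')-Uf_{j,s'}(u)|\,ds'.
\]
The integral of $\mathrm{Err}$ over $\Sp^{d-2}\times I$ is at most $18K^2\eta$. A point of $\tilde A_3\setminus A_3^*$ has either $b_3(u)-\sqrt\eta\le s\le b_3(u)$ or $\mathrm{Err}(u,s)>\sqrt\eta$. Hence $|\tilde A_3\setminus A_3^*|\le(1+18K^2)\sqrt\eta=o(1)$.

Finally, $U$ preserves integrals, so
\[
|A_3^*|-|\tilde A_3|=\int\big((2K-b_3)-(2K+F_3)\big)\,d\mu=\Delta.
\]
The lemma follows from $|\tilde A_3\sd A_3^*|=|A_3^*|-|\tilde A_3|+2|\tilde A_3\setminus A_3^*|$.
\end{proof}

Outside the fibers, we measure the excess and the deficit of $A_i$ by
\[
\alpha_i:=\frac{\sigma(A_i\cap\{s\le-K\})}\eps,\qquad\beta_i:=\frac{\sigma(\{s\ge2K\}\setminus A_i)}\eps.
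\]
The following estimate is proved in Section~\ref{sec:leftover}.

\begin{lemma}\label{lem:leftover}
For each $i$ we have $\alpha_i\le CK^{-3/2}+o(1)$.
\end{lemma}

\subsection{Construction of a closer cap triple}

\begin{proof}[Proof of Proposition~\ref{prop:local}]
Suppose that $\sqrt d\sum_ih(A_i)\le o(\eps)$. We will find a cap triple at distance less than $\eps$ from $(A_1,A_2,A_3)$, which is a contradiction.

\smallskip
\emph{Step 1: the fiber inequality is almost tight.} By \eqref{eq:w},
\[
\sigma(A_i)-\sigma(\cC_i)=\eps\Big(\varphi(a_i)\int F_i\,d\mu+\alpha_i-\beta_i+o(1)\Big).
\]
The left side is at most $\eps$ in absolute value. By Fact~\ref{fact:density} and the mean value theorem, it equals $-(\varphi(a_i)+o(1))\sqrt d\,(h(A_i)-t_i)$. Since $\sum_it_i=0$, it follows that
\[
\frac{\sqrt d}\eps\sum_ih(A_i)=\Delta+\sum_i\frac{\beta_i-\alpha_i}{\varphi(a_i)}+o(1).
\]
We know that $\Delta\ge-o(1)$ and $\beta_i\ge0$. So our assumption and Lemmas~\ref{lem:fiber} and~\ref{lem:leftover} give
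\begin{equation}\label{eq:small}
\alpha_i+\beta_i+|\tilde A_i\sd A_i^*|\le CK^{-3/2}+o(1).
\end{equation}

\smallskip
\emph{Step 2: the functions $b_i$ are almost affine.} Put $\psi_i:=F_i+b_i$. This is the difference between the lengths of the fibers of $\tilde A_i$ and $A_i^*$, so $\|\psi_i\|_1\le|\tilde A_i\sd A_i^*|$. Since $|\psi_i|\le6K$, we get
\[
\|\psi_i\|_2\le CK^{-1/4}+o(1).
\]
On harmonics of degree $k$, the map $(F_1,F_2,F_3)\mapsto(\psi_1,\psi_2,\psi_3)$ is the $3\times3$ matrix with diagonal entries $1$ and all other entries $(-1/2)^k$. Its eigenvalues are $1+2(-1/2)^k$ on $(1,1,1)$, and $1-(-1/2)^k$ on vectors with sum zero. The first vanishes for $k=1$ and the second for $k=0$. In all other cases they are at least $3/4$.

Project $(F_1,F_2,F_3)$ orthogonally onto the kernel of this map. We obtain constants $c_i$ with $c_1+c_2+c_3=0$ and one linear function $\ell(u)=\ip vu$, with $v\perp e$, such that $|c_i|,\|\ell\|_2\le CK$ and $\|F_i-c_i-\ell\|_2\le CK^{-1/4}+o(1)$. As $b_i=\psi_i-F_i$,
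\begin{equation}\label{eq:affine}
\|b_i+c_i+\ell\|_1\le CK^{-1/4}+o(1).
\end{equation}

\smallskip
\emph{Step 3: tilting the pole.} The sets
\[
\cC_i':=\{x\in\Sp^{d-1}:\ip x{e+\lambda v}>t_i-\lambda c_i\}
\]
form a cap triple, as one sees on dividing by the length of $e+\lambda v$. In coordinates,
\[
\cC_i'=\{s+c_i+\sqrt{1-t^2}\,\ell(u)>0\}.
\]
We compare this set with $\{s+c_i+\ell(u)>0\}$. At a point of the symmetric difference, $-(s+c_i)$ lies between $\sqrt{1-t^2}\,\ell(u)$ and $\ell(u)$. Since $\|\ell\|_\infty=\sqrt{d-1}\,\|\ell\|_2$, this gives $|s|\le CK\sqrt d$. Hence $|t|\le|t_i|+CK\eps=o(1)$, uniformly over such points. They also satisfy $|s+c_i+\ell(u)|\le t^2|\ell(u)|$. By \eqref{eq:w} and $\|\ell\|_1\le CK$, they form a set of $\sigma$-measure $o(\eps)$.

Now pass from $A_i$ to $\{s>b_i(u)\}$, then to $\{s+c_i+\ell(u)>0\}$, and then to $\cC_i'$. Using $b_i\le2K$ together with \eqref{eq:w}, \eqref{eq:small} and \eqref{eq:affine}, we find
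\[
\frac{\sigma(A_i\sd\cC_i')}\eps\le\alpha_i+\beta_i+|\tilde A_i\sd A_i^*|+\|b_i+c_i+\ell\|_1+o(1)\le CK^{-1/4}+o(1).
\]
Choose $K$ so that $CK^{-1/4}\le1/4$. Then $\sum_i\sigma(A_i\sd\cC_i')<\eps$ for large $d$.
\end{proof}

\section{The Couplings for the Leftover Regions}\label{sec:leftover}

We prove Lemma~\ref{lem:leftover}, taking $i=3$ by symmetry. A point of $A_3$ far below the boundary of $\cC_3$ forces points to be missing from $\cC_1$ or $\cC_2$. We treat two ranges of depth with different couplings.

\subsection{The range $-L\le s\le-K$}

For $j=1,2$ and $0<s\le L$, let $\delta_j(s):=\mu(\{f_{j,s}=0\})$. By \eqref{eq:w},
\begin{equation}\label{eq:missing}
\int_0^L(w_1\delta_1+w_2\delta_2)\,ds\le\frac{\sigma(\cC_1\setminus A_1)+\sigma(\cC_2\setminus A_2)}\eps\le1.
\end{equation}
Fix $r\in[K,L]$. Let $J_r:=[2r/5,3r/5]$, and let $q(r)$ be the average of $\delta_1+\delta_2$ on $J_r$. Since $J_r$ is preserved by $s\mapsto r-s$, there are $s_1,s_2\in J_r$ with $s_1+s_2=r$ and $\delta_1(s_1)+\delta_2(s_2)\le q(r)$.

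If $f_{3,-r}(u)=1$, then \eqref{eq:pair} gives $1-g_j(u,-r,s_j)\ge1/2$ for $j=1$ or $j=2$. Lemma~\ref{lem:expansion}, applied to the sets $\{f_{j,s_j}=0\}$, therefore yields
\begin{equation}\label{eq:level}
\int f_{3,-r}\,d\mu\le4^5q(r)^{5/2}+16\eta^2q(r).
\end{equation}

Next we compare the weights. Put $y=\eps r\le d^{1/4}$. For $s\in J_r$ and $j=1,2$, Fact~\ref{fact:density} gives
\[
w_3(-r)\le Ce^{-y^2/2+Cy},\qquad w_j(s)\ge C^{-1}e^{-9y^2/50-Cy}.
\]
Since $1/5>9/50$, we conclude that $w_3(-r)^{2/5}\le Cw_j(s)$. Thus
\[
w_3(-r)^{2/5}q(r)\le\frac{Cz(r)}r,\qquad z(r):=\int_{J_r}(w_1\delta_1+w_2\delta_2)\,ds.
\]
By \eqref{eq:missing} and Fubini's theorem, $z(r)\le1$ and $\int_K^Lz(r)\,dr/r\le\log(3/2)$. Multiply \eqref{eq:level} by $w_3(-r)$ and integrate, using $w_3\le w_3^{2/5}$ in the second term. The result is
\begin{equation}\label{eq:mid}
\frac{\sigma(A_3\cap\{-L\le s\le-K\})}\eps\le C\int_K^\infty r^{-5/2}\,dr+C\eta^2\le CK^{-3/2}+o(1).
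\end{equation}

\subsection{The range $s<-L$}

Let $(X_1,X_2,X_3)$ be a uniform triple and put $\xi_i:=\ip{X_i}e-t_i$, so that $\sum_i\xi_i=0$. Let $\{i,j,k\}=\{1,2,3\}$. Given $X_k$, the vector $X_i-X_j$ is uniform on the sphere of radius $\sqrt3$ in $X_k^\perp$. Hence $\E[(\xi_i-\xi_j)^2\mid X_k]\le3/(d-1)+(t_i-t_j)^2\le C/d$, and
\begin{equation}\label{eq:cheb}
\PP\big(|\xi_i-\xi_j|\ge d^{-1/4}\ \big|\ X_k\big)\le Cd^{-1/2}.
\end{equation}
Let $\mathcal E$ be the event that $X_3\in A_3$, $\xi_3<-d^{-1/4}$ and $|\xi_1-\xi_2|<d^{-1/4}$. By \eqref{eq:cheb},
\[
\PP(\mathcal E)\ge\tfrac12\,\sigma(A_3\cap\{s<-L\}).
\]
On $\mathcal E$, both $\xi_1$ and $\xi_2$ are positive. As $(A_1,A_2,A_3)$ is zero-sum-free, some $j\in\{1,2\}$ has $X_j\in\cC_j\setminus A_j$, and we also have $\xi_{3-j}-\xi_3>d^{-1/4}$. Conditioning on $X_j$ and using \eqref{eq:cheb} again, we get
\[
\PP(\mathcal E)\le Cd^{-1/2}\big(\sigma(\cC_1\setminus A_1)+\sigma(\cC_2\setminus A_2)\big)=o(\eps).
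\]
So $\sigma(A_3\cap\{s<-L\})=o(\eps)$. Together with \eqref{eq:mid}, this proves Lemma~\ref{lem:leftover}. \qed

\section{Heat Flow and the Approximate Structure}\label{sec:global}

We now prove Proposition~\ref{prop:global}. Fix an admissible sequence with $\sum_ia_i\ge0$. We first show that, with probability tending to one, a uniform triple has $X_i\in A_i$ for some $i$. Then we apply the stability of Gaussian noise sensitivity.

The use of the heat flow and of $\Phi^{-1}$, and the truncation in Lemma~\ref{lem:barrier}, come from Borell's proof of the Ehrhard inequality \cite{Bor03,Bor08}; see also \cite{NP}. Lemma~\ref{lem:none} is an approximate form of the strong maximum principle, which Shenfeld and van Handel \cite{SvH} used to find the Gaussian equality cases. On the sphere there is an additional term that we control only on average, so we work with expectations.

\subsection{The martingale}

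Let $O_t$ be the Brownian motion on $\mathrm{SO}(d)$ that starts from Haar measure and solves the Stratonovich equation
\[
dO_t=\sum_{p<q}E_{pq}O_t\circ dW^{pq}_t,\qquad E_{pq}=e_pe_q^\intercal-e_qe_p^\intercal,
\]
where $e_1,\dots,e_d$ is the standard basis and the $W^{pq}$ are independent standard Brownian motions. Let $X_1(t),X_2(t),X_3(t)$ be the images under $O_t$ of three fixed unit vectors with sum zero. At each time they form a uniform triple, and each $X_i$ is a Brownian motion on $\Sp^{d-1}$.

Let $Q_t$ be the semigroup of this spherical Brownian motion. Choose $\tau=\tau(d)$ so large that $\|Q_\tau\one_{A_i}-\sigma(A_i)\|_\infty\le1/d$ for all $i$, and set
\[
M_i(t):=Q_{\tau-t}\one_{A_i}(X_i(t)),\qquad0\le t\le\tau.
\]
Then $M=(M_1,M_2,M_3)$ is a continuous martingale in $[0,1]^3$. Its initial value tends uniformly to $(\Phi(a_1),\Phi(a_2),\Phi(a_3))$. Its final value is a vertex of the cube other than $(1,1,1)$.

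For $t<\tau$, let $g_i\perp X_i$ now denote the spherical gradient of $Q_{\tau-t}\one_{A_i}$ at $X_i(t)$. We have $dM_i=\sum_{p<q}\ip{g_i}{E_{pq}X_i}\,dW^{pq}$. By Lagrange's identity, the covariations are
\[
d[M_i,M_i]=|g_i|^2\,dt,\qquad d[M_i,M_j]=\Big(-\tfrac12\ip{g_i}{g_j}-\ip{g_i}{X_j}\ip{g_j}{X_i}\Big)dt\quad(i\ne j).
\]
In particular, $\E\int_0^\tau|g_i|^2\,dt\le1$. At a fixed time $g_i$ is a function of $X_i$, so for $j\ne i$,
\[
\E\big[\ip{g_i}{X_j}^2\mid X_i\big]=\frac{3|g_i|^2}{4(d-1)}.
\]
By Cauchy--Schwarz, $\E\int_0^\tau|\ip{g_i}{X_j}\ip{g_j}{X_i}|\,dt\le1/(d-1)$.

Let $V\in C^2([0,1]^3)$ be fixed, and let $\theta\le\theta'\le\tau$ be any stopping times. It\^o's formula now gives
\begin{equation}\label{eq:ito}
\E V(M(\theta'))-\E V(M(\theta))=\frac12\,\E\int_\theta^{\theta'}\cL V(M,g)\,dt+o(1),
\end{equation}
where
\[
\cL V(m,g):=\sum_i\partial_i^2V(m)\,|g_i|^2-\sum_{i<j}\partial_i\partial_jV(m)\,\ip{g_i}{g_j}.
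\]

For $m\in(0,1)^3$ and arbitrary vectors $g_i$, put $y_i:=\Phi^{-1}(m_i)$ and $v_i:=g_i/\varphi(y_i)$, and define
\[
S:=\sum_iy_i,\qquad H:=\sum_i|v_i|^2,\qquad D:=\frac12\sum_{i<j}|v_i-v_j|^2,\qquad B:=\sum_iy_i|v_i|^2.
\]
We have $\partial_iS=1/\varphi(y_i)$ and $\partial_i^2S=y_i/\varphi(y_i)^2$. So for $\chi\in C^2(\R)$,
\begin{equation}\label{eq:chain}
\cL(\chi\circ S)=\chi''(S)D+\chi'(S)B.
\end{equation}
Also $\big||v_i|^2-|v_j|^2\big|\le\sqrt{2D}\sqrt{2H}$, and thus $\big||v_i|^2-H/3\big|\le\frac43\sqrt{DH}$. It follows that
\begin{equation}\label{eq:drift}
B\ge\frac{SH}3-4\sqrt{DH}\,\max_i|y_i|.
\end{equation}

\subsection{Two test functions}

\begin{lemma}\label{lem:barrier}
Let $\cK\subset(0,1)^3$ be a fixed compact set on which $S>0$. Then $\PP(M(\theta)\in\cK)\to0$ for any stopping times $\theta\le\tau$.
\end{lemma}

\begin{proof}
Choose $\zeta>0$ with $S\ge3\zeta$ on $\cK$. Let $\Psi$ be the increasing homothety from $[0,1]^3$ onto $[\Phi(-2R),\Phi(R)]^3$, where $R$ is so large that $S\circ\Psi\ge2\zeta$ on $\cK$. Take an integer $k\ge3+144R^3/\zeta$ and put
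\[
V:=\max(S\circ\Psi-\zeta,0)^k.
\]
This function is $C^2$ and nonnegative, and it is at least $\zeta^k$ on $\cK$. At a vertex other than $(1,1,1)$ we have $S\circ\Psi\le-2R+R+R=0$. Hence $V(M(\tau))=0$.

We claim that $\cL V\ge0$. Since $\Psi$ is a homothety, it suffices by \eqref{eq:chain} to check that $(k-1)D+(S-\zeta)B\ge0$ at points of the range of $\Psi$ with $S>\zeta$. There $S\le3R$, and \eqref{eq:drift} gives
\[
B\ge\frac{\zeta H}3-8R\sqrt{DH}\ge-\frac{48R^2}\zeta D.
\]
The claim follows from the choice of $k$. Now \eqref{eq:ito} with $\theta'=\tau$ gives $\zeta^k\,\PP(M(\theta)\in\cK)\le\E V(M(\theta))\le o(1)$.
\end{proof}

With $\theta=0$, the lemma rules out $\sum_ia_i>0$. Therefore
\begin{equation}\label{eq:zero}
a_1+a_2+a_3=0.
\end{equation}

\begin{lemma}\label{lem:none}
We have $\PP\big(M(\tau)=(0,0,0)\big)\to0$.
\end{lemma}

\begin{proof}
Pass to a subsequence along which this probability tends to its upper limit. Fix $R>\max_i|a_i|$ and let $\cQ:=[\Phi(-R),\Phi(R)]^3$. For $\zeta>0$, let $\theta$ be the first time at which $M\in\partial\cQ$ or $S(M)\ge\zeta$. For large $d$ the martingale starts inside $\cQ$ and ends outside it, so $\theta<\tau$. By Lemma~\ref{lem:barrier}, $\PP(S(M(\theta))\ge\zeta)\to0$ for each fixed $\zeta$. We let $\zeta\to0$ along the sequence, so slowly that this remains true.

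Let $\nu_d$ be the law of $M(\theta)$. Let $\mathcal G$ be the compact set of positive semidefinite $3\times3$ matrices of trace one. Define a measure $\pi_d$ on $\cQ\times\mathcal G$ by
\[
\int\Theta\,d\pi_d:=\frac12\,\E\int_0^\theta\Theta\big(M,(\ip{v_i}{v_j}/H)_{i,j}\big)\,H\,dt,
\]
where times with $H=0$ contribute nothing. Its mass is at most $\frac32\varphi(R)^{-2}$. Along a further subsequence, $\nu_d$ and $\pi_d$ converge weakly to finite measures $\nu$ and $\pi$. Both limits are supported on $\{S\le0\}$, and $\nu$ is a probability measure supported on $\partial\cQ$.

The quantities $D$ and $B$ are linear in the Gram matrix of $v_1,v_2,v_3$. We may thus regard them as continuous functions on $\cQ\times\mathcal G$, with $H=1$. For a fixed $k>0$, apply \eqref{eq:ito} between times $0$ and $\theta$ to a function that equals $e^{kS}$ near $\cQ$. By \eqref{eq:chain} and \eqref{eq:zero}, the limit of this identity is
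\begin{equation}\label{eq:limit}
\int e^{kS}\,d\nu-1=\int e^{kS}(k^2D+kB)\,d\pi.
\end{equation}

Now let $k\to\infty$. By \eqref{eq:drift},
\[
k^2D+kB\ge k\sqrt D\,(k\sqrt D-4R)+\frac{kS}3\ge-4R^2+\frac{kS}3.
\]
So on $\{S\le0\}$ the integrand on the right of \eqref{eq:limit} is at least $-4R^2-1$ for every $k$. At a point with $S<0$ it tends to zero. At a point with $S=0$ it is nonnegative for all large $k$. By Fatou's lemma, the right side has nonnegative lower limit. The left side tends to $\nu(S=0)-1$, so $\nu(S=0)=1$.

On $\partial\cQ\cap\{S=0\}$ we have $\max_iy_i\ge R/2$. By optional stopping,
\[
\PP\big(M(\tau)=(0,0,0)\big)\le\E\min_i\big(1-M_i(\theta)\big)\le1-\Phi(R/2)+o(1).
\]
Since $R$ can be arbitrarily large, the lemma follows.
\end{proof}

\subsection{Finding the caps}

Let $G,G'$ be the Gaussian vectors of Section~\ref{sec:mix}, and put $\Lambda(a,b):=\PP(G_1\le a,\ G_1'\le b)$. We use Borell's noise stability theorem and a qualitative form of its robust version, due to Mossel and Neeman.

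\begin{theorem}[\cite{Bor85,MN}]\label{thm:MN}
Let $E,E'\subset\R^n$ have Gaussian measures $\Phi(a)$ and $\Phi(b)$. Then
\[
\PP(G\in E,\ G'\in E')\ge\Lambda(a,b).
\]
Moreover, for all $R,\zeta>0$ there is $\zeta'>0$, independent of $n$, with the following property. If $|a|,|b|\le R$ and the probability is at most $\Lambda(a,b)+\zeta'$, then some unit vector $e$ satisfies
\[
\gamma\big(E\sd\{\ip xe>-a\}\big)\le\zeta\quad\text{and}\quad\gamma\big(E'\sd\{\ip xe>-b\}\big)\le\zeta.
\]
\end{theorem}

The usual statement is an upper bound for correlation $+1/2$. The form above follows by applying it to the pair $(G,-G')$ and the sets $E$ and $\R^n\setminus(-E')$.

\begin{proof}[Proof of Proposition~\ref{prop:global}]
We pass from triples to pairs by inclusion--exclusion, as in Kalai's work on Arrow's theorem \cite{Kal}. For a uniform triple, the three events $X_i\in A_i$ never occur together. By Lemma~\ref{lem:none}, at least one of them occurs with probability $1-o(1)$. Hence
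\[
\sum_{i<j}\PP(X_i\in A_i,\ X_j\in A_j)=\sum_i\Phi(a_i)-1+o(1).
\]
Let $Z_1,Z_2,Z_3$ be jointly Gaussian standard variables with sum zero. By \eqref{eq:zero}, almost surely one or two of the events $Z_i\le a_i$ occur. Hence also
\[
\sum_{i<j}\Lambda(a_i,a_j)=\sum_i\Phi(a_i)-1.
\]

Let $\hat A_i\subset\R^d$ be the cone over $A_i$, so that $\gamma(\hat A_i)=\sigma(A_i)$. By Lemma~\ref{lem:operators} and Theorem~\ref{thm:MN},
\[
\PP(X_i\in A_i,\ X_j\in A_j)=\ip{\one_{A_i}}{T_{-1/2}\one_{A_j}}=\PP(G\in\hat A_i,\ G'\in\hat A_j)+o(1)\ge\Lambda(a_i,a_j)-o(1).
\]
Comparing the two sums, we see that each of these three inequalities is an equality up to $o(1)$.

The second part of Theorem~\ref{thm:MN} now gives a direction $e$ for the pair $(\hat A_1,\hat A_2)$ and a direction $e'$ for the pair $(\hat A_1,\hat A_3)$. The half-spaces $\{\ip xe>-a_1\}$ and $\{\ip x{e'}>-a_1\}$ are both within $o(1)$ of $\hat A_1$, so the angle between $e$ and $e'$ tends to zero. Thus every $\hat A_i$ is within $o(1)$ of $\{\ip xe>-a_i\}$. Since $|G|/\sqrt d\to1$ in probability, this half-space is within $o(1)$ of the cone over $\cC(e,-a_i/\sqrt d)$. These three caps form a cap triple by \eqref{eq:zero}, and so $\eps\to0$.
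\end{proof}

\section{Towards Small Dimensions}\label{sec:conclusion}

We end with two examples that limit how far the theorems can extend.

First, some restriction on the measures in Theorem~\ref{thm:three} is needed in every dimension. A point of $\cC(e,\sqrt3/2)$ and a point of $\cC(e,0)$ make an angle smaller than $2\pi/3$. So the triple $(\cC(e,\sqrt3/2),\cC(e,0),\Sp^{d-1})$ is zero-sum-free, although its heights sum to $\sqrt3/2-1<0$.

Second, the inequality of Theorem~\ref{thm:main} is false for $d=3$. A cap $\cC(e,1/2)$ contains at most one point of any zero-sum triple, so the union of any two such caps is zero-sum-free. On $\Sp^2$, two disjoint caps of this kind have total measure exactly $1/2$. A proof that $m_3=1/2$ must therefore be tight on sets that are far from all hemispheres. Step 2 of Section~\ref{sec:key} also has no analogue there. The equator is a circle, on which $1+2T_{-1/2}$ annihilates every frequency not divisible by $3$.

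For $d\ge4$ the two caps have total measure less than $1/2$, and we expect the following.

\begin{conjecture}
Theorem~\ref{thm:main} holds with $d_0=4$.
\end{conjecture}

\begin{thebibliography}{99}
\bibitem{Bukh} B. Bukh, online list of open problems; the question is restated in \cite{Ducz,GX,GT}.
\end{thebibliography}

\end{document}
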